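\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\newlist{conditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\newlist{iconditions}{enumerate}{1}
\setlist[iconditions]{label=\normalfont(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\DB}{\mathbb{D}}
\newcommand{\PB}{\mathbb{P}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Int}{Int}

\title{Birational classification of smooth manifolds with boundary}
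\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a closed smooth manifold. Two compact connected manifolds with
boundary $B$ are called birationally equivalent if they are related by real
blowups and blowdowns with centers in the interior. Mikhalkin proved that for
empty $B$ there is one equivalence class in each dimension, and he classified
the $3$-manifolds with nonempty boundary. We solve the classification problem
in all dimensions. The image of the mod $2$ cohomology of the manifold in that
of $B$ is a complete invariant. Its values are exactly the connected graded
subalgebras that are stable under the Steenrod squares and equal to their own
orthogonal complement. As applications, we classify the exteriors of framed
links of spheres, and we determine which maps defined on the boundary of a
manifold extend over some iterated blowup of it.
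\end{abstract}

\section{Introduction}\label{sec:1}

Nash \cite{Nash} asked whether every closed connected smooth manifold is the
real locus of a rational variety. For nonsingular projective varieties the
answer is negative, see \cite{Kollar} for the history of the problem. The
question has a counterpart in differential topology, in which birational maps
are replaced by sequences of blowups and blowdowns along smooth submanifolds.
In this paper we determine the resulting equivalence relation for manifolds
with boundary.

All manifolds are of class $C^\infty$ and need not be orientable. A manifold
is \emph{closed} if it is compact and has no boundary. Homology, cohomology,
intersection numbers and linking numbers are taken with coefficients in $\Z/2$.

Let $M$ be a compact manifold and let $Z\subset\Int M$ be a closed submanifold
of positive codimension. The \emph{blowup} $\pi\colon\tilde M\to M$ with
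\emph{center} $Z$ replaces $Z$ by the real projectivization of its normal
bundle. It is a diffeomorphism over $M\setminus Z$, so
$\partial\tilde M=\partial M$. The passage from $\tilde M$ to $M$ is a
\emph{blowdown}, and a finite composite of blowups is a \emph{multiblowup}.

For closed manifolds one has the following result, known as the topological
Nash conjecture. It was proved in dimension $3$ by Akbulut and King \cite{AK2}
and by Benedetti and Marin \cite{BM}, and in general by Mikhalkin.

\begin{theorem}[Mikhalkin \cite{Mik1}]\label{th:closed}
Any two closed connected manifolds of the same dimension are related by a
finite sequence of blowups, blowdowns and diffeomorphisms.
\end{theorem}

From now on, $n\geq2$ is an integer and $B$ is a nonempty closed manifold of
dimension $n-1$, possibly disconnected.

\begin{definition}
A \emph{filling} of $B$ is a compact connected $n$-manifold $M$ together with
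an identification $\partial M=B$. Two fillings $M$, $N$ are \emph{birationally
equivalent}, written $M\sim N$, if they are related by a finite sequence of
blowups, blowdowns and diffeomorphisms that are the identity on $B$.
\end{definition}

Theorem~\ref{th:closed} is false for fillings. Indeed, the subspaces
\[
A(M)=\operatorname{Im}\bigl(H^*(M)\to H^*(B)\bigr),\qquad
K(M)=\operatorname{Ker}\bigl(H_*(B)\to H_*(M)\bigr)
\]
do not change under blowups (Lemma~\ref{lem:inv}). Each of them is the
annihilator of the other, so they carry the same information. The problem of
classifying manifolds with boundary up to birational equivalence was taken up
by Mikhalkin \cite{Mik2}, who solved it in dimension $3$ in terms of this
kernel. To our knowledge it has remained open in every dimension $n\geq4$. Our
first result says that there are no further invariants.

\begin{theorem}\label{th:main}
For two fillings $M$, $N$ of $B$, the following conditions are equivalent:
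\begin{conditions}
\item $M$ and $N$ are birationally equivalent.
\item There exist multiblowups $\tilde M\to M$, $\tilde N\to N$ and a
diffeomorphism $\tilde M\to\tilde N$ that is the identity on $B$.
\item $A(M)=A(N)$.
\end{conditions}
\end{theorem}

To complete the classification we describe the values of the invariant.

\begin{definition}
A graded subalgebra $A$ of $H^*(B)$ is \emph{admissible} if $A^0=\{0,1\}$, if
$A$ is stable under the Steenrod squares, and if $A$ is equal to its orthogonal
complement $A^\perp$ for the pairing $(x,y)\mapsto\langle xy,[B]\rangle$.
\end{definition}

\begin{theorem}\label{th:values}
The assignment $M\mapsto A(M)$ induces a bijection from the set of birational
equivalence classes of fillings of $B$ onto the set of admissible subalgebras
of $H^*(B)$. In particular, the number of classes is finite.
\end{theorem}

\begin{example}
The classes can be counted directly from the cohomology of $B$.
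\begin{iconditions}
\item Let $B$ be a $\Z/2$-homology sphere. Then there is exactly one class.
\item Let $B$ be a connected orientable surface of genus $g$. The classes
correspond to the Lagrangian subspaces of $H^1(B)$, in agreement with
\cite{Mik2}. There are $\prod_{i=1}^g(2^i+1)$ of them.
\item Let $B$ be the $3$-torus. An admissible subalgebra is determined by
$A^1$, and the only constraint is that triple products vanish on $A^1$, that
is, $A^1\neq H^1(B)$. Hence the $4$-manifolds bounded by the $3$-torus fall
into $1+7+7=15$ classes.
\item Let $B=\SB^p\times\SB^r$ with $p,r\geq1$, and let $x$, $y$ be the
generators coming from the two factors. An admissible subalgebra is spanned by
$1$ and one of $x$, $y$, $x+y$, the last being allowed only for $p=r$. Hence
there are two classes if $p\neq r$, and three if $p=r$.
\end{iconditions}
\end{example}

Applying Theorem~\ref{th:main} to one manifold with two identifications of its
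boundary, we obtain the following.

\begin{corollary}
Let $M$ be a filling of $B$. A diffeomorphism $h\colon B\to B$ extends to a
diffeomorphism between two multiblowups of $M$ if and only if
$h^*A(M)=A(M)$.\qed
\end{corollary}

Next we consider knots and links. Fix integers $p_1,\dots,p_k$ between $1$ and
$n-2$. A \emph{framed link} is an embedding of
$\coprod_i\SB^{p_i}\times\DB^{n-p_i}$ in $\SB^n$. Its exterior is a filling of
$\coprod_i\SB^{p_i}\times\SB^{n-p_i-1}$. Let $S_i$ be the $i$th core sphere and
let $a_i=\SB^{p_i}\times\{\mathrm{pt}\}$ be its parallel copy on the boundary
of the exterior.

\begin{corollary}
The exteriors of two framed links with the same $p_1,\dots,p_k$ are
birationally equivalent if and only if the numbers $\lk(a_i,S_j)\in\Z/2$, where
$p_i+p_j=n-1$, are the same for both links. In particular, if $n\neq2p+1$, then
the exterior of every framed $p$-sphere in $\SB^n$, $1\leq p\leq n-2$, is
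birationally equivalent to that of the standard one.
\end{corollary}

\begin{proof}
Let $M$ be the exterior of a framed link, with meridians $b_1,\dots,b_k$. By
Alexander duality, the $b_j$ form a basis of $\bigoplus_{0<d<n-1}H_d(M)$. In
these degrees $K(M)$ therefore has the basis $a_i+\sum_j\lk(a_i,S_j)b_j$,
$1\leq i\leq k$. In degrees $0$ and $n-1$ the kernel is the same for all
fillings. Now apply Theorem~\ref{th:main}.
\end{proof}

Our last result shows that, once blowups are allowed, the extension problem for
continuous maps has only one obstruction, whatever the target.

\begin{theorem}\label{th:ext}
Let $M$ be a filling of $B$ and let $Y$ be a connected CW complex. For a
continuous map $f\colon B\to Y$, the following conditions are equivalent:
\begin{conditions}
\item $f$ extends to a continuous map from some multiblowup of $M$ into $Y$.
\item $f^*H^*(Y)\subseteq A(M)$, that is, $f_*K(M)=0$.
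\end{conditions}
\end{theorem}

These are results in the smooth category. We make no claim that the blowups and
blowdowns can be realized algebraically.

The proofs of Theorems \ref{th:main}, \ref{th:values} and \ref{th:ext} are
given in Section~\ref{sec:4}. Their core is Theorem~\ref{th:surgery}, according
to which a surgery that preserves $A(M)$ also preserves the birational class.
We use Theorem~\ref{th:closed} in all dimensions up to $n$. The plan of
converting the surgeries of a cobordism into blowups and blowdowns, by
simplifying a submanifold dual to the surgery sphere, is due to Mikhalkin
\cite{Mik1}. The dual submanifold comes from the resolution of homology classes
of Akbulut and King \cite{AK1}. Since our centers have to avoid the boundary,
we prove the versions we need in Sections \ref{sec:2} and~\ref{sec:3}. In
contrast with the closed case, a surgery on a filling may change the birational
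class. We exclude such surgeries by working with cobordisms over a product of
Eilenberg--MacLane spaces.

\section{Blowups and normal bundles}\label{sec:2}

We begin with three elementary facts. Recall that, by Poincar\'e--Lefschetz
duality, for any compact manifold $X$ the image of $H^*(X)$ in
$H^*(\partial X)$ is its own orthogonal complement. Equivalently, the kernel of
$H_*(\partial X)\to H_*(X)$ is its own orthogonal complement for the
intersection pairing.

\begin{lemma}\label{lem:inv}
Let $M$, $N$ be fillings of $B$. Then $A(M)$ is admissible. If
$A(M)\subseteq A(N)$, or if $M\sim N$, then $A(M)=A(N)$.
\end{lemma}

\begin{proof}
Admissibility follows from duality and the connectedness of $M$. Every
admissible subalgebra has dimension $\frac12\dim H^*(B)$, so an inclusion
between two of them is an equality. For a blowup $\tilde M\to M$ we have
$A(M)\subseteq A(\tilde M)$, which gives the last assertion.
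\end{proof}

The next lemma is a familiar consequence of transversality.

\begin{lemma}\label{lem:common}
Birationally equivalent fillings of $B$ have multiblowups that are
diffeomorphic relative to $B$.
\end{lemma}

\begin{proof}
By induction on the number of blowups and blowdowns, it is enough to prove the
following. If $M_k\to\dots\to M_0=M$ is a sequence of blowups with centers
$Z_i\subset M_i$, and $M'\to M$ is a blowup with center $Z$, then some blowup
of $M_k$ is diffeomorphic relative to $B$ to a multiblowup of $M'$.

An isotopy of $Z$ in $\Int M$ changes $M'$ only by a diffeomorphism relative to
$B$. We may therefore assume that all the maps $M_i\to M$ and $Z_i\to M$ are
transverse to $Z$. The preimage of $Z$ in $M_i$ is then a submanifold
transverse to $Z_i$. Let $M_i'$ be the blowup of $M_i$ along this preimage.
Blowups with transverse centers commute, so $M_{i+1}'$ is the blowup of $M_i'$
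along the preimage of $Z_i$. Thus $M_k'$ is as required.
\end{proof}

\begin{lemma}\label{lem:sum}
Let $M$ be a filling of $B$ and let $Q$ be a closed connected $n$-manifold.
Then $M\mathbin{\#}Q\sim M$ for any interior connected sum.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:closed}, a sequence of blowups and blowdowns leads from $Q$
to $\SB^n$. It identifies a dense open subset of $Q$ with an open subset of
$\SB^n$. After an isotopy, the disc used to form the connected sum lies in this
subset. The same sequence then leads from $M\mathbin{\#}Q$ to
$M\mathbin{\#}\SB^n\cong M$.
\end{proof}

We say that a sequence of blowups and blowdowns takes place \emph{away from} a
compact set $S$ if, at each step, $S$ is disjoint from the set that is blown up
or contracted. A neighborhood of $S$ is then carried unchanged through the
sequence.

\begin{definition}
Let $M$ be a filling and let $S\subset\Int M$ be a closed connected submanifold
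of dimension $p$, where $1\leq p\leq n-1$. A \emph{dual} of $S$ is a closed
connected submanifold $W\subset\Int M$ of dimension $q=n-p$ that meets $S$
transversely in exactly one point.
\end{definition}

In the rest of this section $W$ is a dual of $S$, the point of intersection is
$w$, and $\nu$ is the normal bundle of $W$, which has rank $p$. We identify
$\nu$ with a tubular neighborhood of $W$.

For a closed hypersurface $E$ in a closed manifold, let $\lambda_E$ be the real
line bundle with a section $s_E$ that vanishes transversely and exactly along
$E$. Recall that $\lambda_E^*\cong\lambda_E$. Let $Z\subset W\setminus\{w\}$ be
a closed submanifold of positive codimension, let $\rho\colon\tilde W\to W$ be
the blowup of $W$ along $Z$ (the identity if $Z$ is a hypersurface), and put
$E=\rho^{-1}(Z)$. The strict transform of $W$ in the blowup $\tilde M$ of $M$
along $Z$ is $\tilde W$, and it is again a dual of $S$. Moreover, $\tilde W$
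has an open neighborhood in $\tilde M$ on which the map $\tilde M\to M$ is
\begin{equation}\label{eq:chart}
\rho^*\nu\otimes\lambda_E^*\longrightarrow\nu,\qquad v\longmapsto v\cdot s_E.
\tag{$*$}
\end{equation}
In particular, the normal bundle of $\tilde W$ is
$\rho^*\nu\otimes\lambda_E$.

\begin{lemma}\label{lem:split}
After a multiblowup away from $S$, the normal bundle of the strict transform of
$W$ is a direct sum of line bundles.
\end{lemma}

\begin{proof}
Write $\nu$ as the direct sum of some line bundles and a bundle $\xi$. Suppose
that $\xi$ has rank at least $2$. Choose a section $\sigma$ of $\xi$,
transverse to the zero section, with $\sigma(w)\neq0$. Blow up $M$ along the
zero set of $\sigma$, which may be empty. Then $\rho^*\sigma/s_E$ is a nowhere
vanishing section of $\rho^*\xi\otimes\lambda_E^*$, so one more line bundle
splits off. We conclude by induction on the rank of $\xi$.
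\end{proof}

\begin{lemma}\label{lem:twist}
Assume that $\nu=L_1\oplus\dots\oplus L_p$ is a sum of line bundles, and let
$L_1',\dots,L_p'$ be arbitrary line bundles on $W$. Then there is a multiblowup
away from $S$ such that the strict transform of $W$ maps diffeomorphically onto
$W$ and has normal bundle $L_1'\oplus\dots\oplus L_p'$.
\end{lemma}

\begin{proof}
Every line bundle on $W$ is isomorphic to $\lambda_H$ for some closed
hypersurface $H\subset W\setminus\{w\}$. Hence it suffices to replace $L_1$ by
$L_1\otimes\lambda_H$ while keeping the other summands.

First blow up $H$. By \eqref{eq:chart}, every summand is tensored by
$\lambda_H$, which settles the case $p=1$. If $p\geq2$, we next blow up the
closed submanifold
\[
\PB\bigl((\lambda_H\oplus L_1)|_H\bigr)\subset
\PB\bigl((\lambda_H\oplus\nu)|_H\bigr)
\]
of the exceptional divisor. In the neighborhood \eqref{eq:chart}, with fiber
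coordinates $v_1,\dots,v_p$, this center is given by $s_H=v_2=\dots=v_p=0$.
Near the strict transform of $W$ the second blowup is therefore
\[
(v_1,v_2,\dots,v_p)\longmapsto(v_1,v_2s_H,\dots,v_ps_H).
\]
Altogether, $L_1$ has been tensored by $\lambda_H$ and the other summands by
the trivial bundle $\lambda_H^{\otimes2}$. Both centers lie over $H$, so they
are disjoint from $S$.
\end{proof}

The following construction is the real form of the standard flip.

\begin{lemma}\label{lem:flip}
Assume that $W$ is the blowup of a closed manifold $W_0$ along a connected
center $Z$, that the exceptional divisor $E$ does not contain $w$, and that
$\nu\cong\lambda_E^{\oplus p}$. Then one blowup and one blowdown, away from
$S$, transform $W$ into a dual of $S$ that is diffeomorphic to $W_0$ and has
trivial normal bundle.
\end{lemma}

\begin{proof}
Identify a tubular neighborhood of $Z$ in $W_0$ with the normal bundle $\eta$
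of $Z$. Its preimage in $W$ consists of the pairs $(\ell,u_0)$ with
$\ell\in\PB(\eta)$ and $u_0\in\ell$. At such a point the fiber of $\lambda_E$
is $\ell$, and $s_E=u_0$. Consequently, $E$ has an open neighborhood in $M$ of
the form
\[
U_-=\{(\ell,u):\ell\in\PB(\eta),\ u\in\ell\otimes\R^{p+1}\},
\]
where $u=(u_0,\dots,u_p)$ and $W$ is given by $u_1=\dots=u_p=0$. Set
\begin{align*}
U&=\{(\ell,m,u):\ell\in\PB(\eta),\ m\in\PB^p(\R),\ u\in\ell\otimes m\},\\
U_+&=\{(z,m,u):z\in Z,\ m\in\PB^p(\R),\ u\in\eta_z\otimes m\}.
\end{align*}
The spaces $U_-$ and $U_+$ are vector bundles over $E$ and
$Z\times\PB^p(\R)$, respectively, and the natural maps $U\to U_\pm$ are the
blowups of their zero sections. Replacing $U_-$ by $U_+$, we obtain a filling
$M'$ related to $M$ by a blowup and a blowdown. These take place away from $S$
because $E\cap S=\varnothing$.

Consider the open embedding
\[
(W_0\setminus Z)\times\R^p=(W\setminus E)\times\R^p\longrightarrow
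\lambda_E^{\oplus p}\subset M,\qquad
(x,t)\longmapsto\bigl(t_1s_E(x),\dots,t_ps_E(x)\bigr).
\]
Near $Z$ it is given by $u=u_0\otimes(1,t)$. It extends to an open embedding
$W_0\times\R^p\to M'$ by the formula
\[
(u_0,t)\longmapsto\bigl(z,\,[1:t],\,u_0\otimes(1,t)\bigr)\in U_+
\qquad\text{for } u_0\in\eta_z.
\]
The image of $W_0\times\{0\}$ is the required dual.
\end{proof}

\begin{proposition}\label{prop:sphere}
If $S$ has a dual in $M$, then a sequence of blowups and blowdowns away from
$S$ leads to a filling in which $S$ has a dual diffeomorphic to $\SB^q$ with
trivial normal bundle.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:split}, we may assume that $\nu$ is a sum of line bundles.
Theorem~\ref{th:closed} provides a sequence of blowups and blowdowns, with
connected centers, from $W$ to $\SB^q$. It leaves a dense open subset of $W$
unchanged. As $W$ is connected, we may compose with a diffeomorphism of $W$ and
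assume that $w$ belongs to this subset.

We realize the steps of the sequence one at a time, keeping the normal bundle a
sum of line bundles. A blowup of the dual is induced by the blowup of the
ambient manifold with the same center, and the splitting persists by
\eqref{eq:chart}. For a blowdown with exceptional divisor $E$, we first use
Lemma~\ref{lem:twist} to change the normal bundle to $\lambda_E^{\oplus p}$ and
then apply Lemma~\ref{lem:flip}. At the end, one more application of
Lemma~\ref{lem:twist} makes the normal bundle trivial.
\end{proof}

\section{Surgeries that preserve the birational class}\label{sec:3}

Our first task is to produce duals. The following lemma is a version of the
resolution theorem of Akbulut and King \cite{AK1}. We include a proof because
we need the bound on the codimension of the centers.

\begin{lemma}\label{lem:AK}
Let $\Omega$ be a closed connected manifold of dimension $d+p$, where
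$d,p\geq1$, and let $\alpha\in H_d(\Omega)$. Then there exist a multiblowup
$\sigma\colon\tilde\Omega\to\Omega$, all of whose centers have codimension
greater than $p$, and a closed $d$-dimensional submanifold
$V\subset\tilde\Omega$ with $\sigma_*[V]=\alpha$.
\end{lemma}

\begin{proof}
By Thom's theorem \cite{Thom}, $\alpha=f_*[P]$ for a closed $d$-manifold $P$
and a smooth map $f\colon P\to\Omega$. By the Nash--Tognoli theorem and Nash
approximation \cite[Chapters 8 and 14]{BCR}, we may take $P$ and $\Omega$ to be
nonsingular real algebraic sets and $f$ a Nash map. The Artin--Mazur theorem
\cite[Theorem~8.4.4]{BCR} and resolution of singularities \cite{Hir} then give
smooth projective $\R$-schemes $X$, $Y$ such that $X(\R)=\Omega$, the manifold
$P$ is a union of connected components of $Y(\R)$, and $f$ is induced by a
morphism $Y\to X$. Here $Y$ has pure dimension $d$. Irreducible components of
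$Y$ whose images have dimension less than $d$ contribute nothing to $f_*[P]$,
so we discard them. Let $Y_0\subset X$ be the reduced image of $Y$.

By Hironaka's theorem \cite{Hir}, there is a sequence of blowups
$\tilde X\to X$ such that the strict transform $\tilde Y_0$ of $Y_0$ is smooth
and each center is smooth and contained in the singular locus of the current
strict transform. The centers have dimension less than $d$. On real points we
obtain a multiblowup $\sigma\colon\tilde\Omega\to\Omega$ of the required kind.

Choose a birational morphism $Y'\to Y$, with $Y'$ smooth and projective, such
that the rational map $Y\dashrightarrow\tilde Y_0$ becomes a morphism
$f'\colon Y'\to\tilde Y_0$. The preimage $P'\subset Y'(\R)$ of $P$ is a closed
manifold, and $[P']$ is mapped to $[P]$. The class $f'_*[P']$ lies in the top
homology of the closed $d$-manifold $\tilde Y_0(\R)$. It is therefore the
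fundamental class of a union $V$ of components of $\tilde Y_0(\R)$, and
$\sigma_*[V]=f_*[P]=\alpha$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $M$ be a filling of $B$ and let $S\subset\Int M$ be a closed connected
submanifold of dimension $p$, where $1\leq p\leq n-1$. If $[S]\neq0$ in
$H_p(M,B)$, then $S$ has a dual in some multiblowup of $M$ away from $S$.
\end{lemma}

\begin{proof}
Embed the polyhedron $M/B$ in a Euclidean space of large dimension and let
$\Omega$ be the double of a smooth regular neighborhood of it. Then $M/B$ is a
retract of $\Omega$. Hence there is a smooth map $g\colon M\to\Omega$, constant
near $B$, with $g_*[S]\neq0$. By Poincar\'e duality, some homology class
$\alpha$ of codimension $p$ in $\Omega$ satisfies $\alpha\cdot g_*[S]=1$. Let
\[
\sigma\colon\tilde\Omega=\Omega_k\to\dots\to\Omega_0=\Omega
\]
and $V\subset\tilde\Omega$ be given by Lemma~\ref{lem:AK}, and let
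$C_i\subset\Omega_i$ be the centers.

Starting from $M_0=M$ and $g_0=g$, we construct blowups $M_{i+1}\to M_i$ away
from $S$ and smooth maps $g_i\colon M_i\to\Omega_i$ that are constant near $B$.
Given $g_i$, perturb it slightly so that its constant value near $B$ is not in
$C_i$, and both $g_i$ and $g_i|_S$ are transverse to $C_i$. Since $C_i$ has
codimension greater than $p$, the set $g_i^{-1}(C_i)$ is a closed submanifold
of $\Int M_i$ disjoint from $S$. Let $M_{i+1}$ be the blowup of $M_i$ along it.
By transversality, $g_i$ lifts to a smooth map
$g_{i+1}\colon M_{i+1}\to\Omega_{i+1}$. Finally, perturb $g_k$ in the same way
with respect to $V$.

If the perturbations are small enough, then $g_k(S)$ lies in the complement of
the exceptional sets, which $\sigma$ maps diffeomorphically onto an open subset
of $\Omega$, and $\sigma\circ g_k|_S$ is homotopic to $g|_S$. Thus
$W=g_k^{-1}(V)$ is a closed submanifold of $\Int M_k$ of codimension $p$,
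transverse to $S$, and
\[
W\cdot S=[V]\cdot(g_k)_*[S]=\alpha\cdot g_*[S]=1.
\]
If $W\cap S$ has more than one point, join two of its points by an arc in $S$
that misses the others. Remove small discs around these two points from $W$,
and insert the normal sphere bundle of $S$ restricted to the arc. This lowers
the number of intersection points by two. When only one point is left, the
component of $W$ through it is a dual of $S$.
\end{proof}

A \emph{framed sphere} in a filling $M$ is an embedding
$\SB^p\times\DB^q\to\Int M$, where $p+q=n$, $p\geq0$ and $q\geq1$. We denote it
by its core $S$. Let $M(S)$ be the result of the corresponding surgery, in
which $\SB^p\times\DB^q$ is replaced by $\DB^{p+1}\times\SB^{q-1}$. The surgery
on the \emph{belt sphere} $\{0\}\times\SB^{q-1}\subset M(S)$ gives back $M$.

\begin{proposition}\label{prop:essential}
Let $S$ be a framed sphere of dimension $p\geq1$ in a filling $M$ of $B$. If
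$[S]\neq0$ in $H_p(M,B)$, then $M(S)$ is a filling and $M(S)\sim M$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual} and Proposition~\ref{prop:sphere}, blowups and
blowdowns away from $S$ lead from $M$ to a filling $M'$ in which $S$ has a dual
$W\cong\SB^q$ with trivial normal bundle. If the surgery is performed in a
sufficiently thin tube, the same operations lead from $M(S)$ to $M'(S)$.

A regular neighborhood of $S\cup W$ is the plumbing of two trivial disc
bundles, that is, the complement of an open disc in $Q=\SB^p\times\SB^q$, with
$S$ corresponding to $\SB^p\times\{\mathrm{pt}\}$. Hence
\[
M'=M''\mathbin{\#}Q\quad\text{and}\quad M'(S)=M''\mathbin{\#}Q(S)
\]
for some filling $M''$. The closed manifold $Q(S)$ is connected because
$Q\setminus S$ is connected. By Lemma~\ref{lem:sum}, both $M'$ and $M'(S)$ are
birationally equivalent to $M''$.
\end{proof}

We can now decide exactly which surgeries preserve the birational class.

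\begin{theorem}\label{th:surgery}
Let $S$ be a framed sphere in a filling $M$ of $B$, and assume that $M(S)$ is
connected. Then $M(S)\sim M$ if and only if $A(M(S))=A(M)$.
\end{theorem}

\begin{proof}
Necessity is part of Lemma~\ref{lem:inv}. Suppose that $A(M(S))=A(M)$, so that
$K(M(S))=K(M)$. Let $p$ be the dimension of $S$ and let $r=n-1-p$ be the
dimension of the belt sphere. The situation is symmetric in $M$ and $M(S)$, so
we may assume that $p\leq r$.

If $p=0$, then, $M$ being connected, some loop in $\Int M(S)$ meets the belt
sphere transversely in one point. The belt sphere is thus nonzero in
$H_{n-1}(M(S),B)$, and Proposition~\ref{prop:essential} applies to it.

Let $p\geq1$. Let $X$ be the exterior of $S$, so that
$\partial X=B\sqcup\Sigma$ with $\Sigma=\SB^p\times\SB^r$. Denote by
$a\in H_p(\Sigma)$ and $b\in H_r(\Sigma)$ the classes of the two factors, which
we call the longitude and the meridian. Let $\Lambda$ be the kernel of
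\[
H_*(B)\oplus H_*(\Sigma)\longrightarrow H_*(X).
\]

We claim that $\Lambda$ contains a nonzero linear combination of $a$ and $b$.
Suppose not. Then the graded space $\Lambda\cap H_*(\Sigma)$ is concentrated in
degrees $0$ and $n-1$, so it is orthogonal to $b$. Since
$\Lambda=\Lambda^\perp$, the projection of $\Lambda$ to $H_*(\Sigma)$ is the
orthogonal complement of $\Lambda\cap H_*(\Sigma)$ in $H_*(\Sigma)$. Hence some
$y\in H_r(B)$ has the same image as $b$ in $H_r(X)$. The meridian bounds in
$M$, so $y\in K(M)=K(M(S))$. It follows that $b$ vanishes in $H_r(M(S))$. By
excision,
\[
H_{r+1}(M(S),X)\cong H_{r-p}(\SB^r).
\]
Therefore the kernel of $H_r(X)\to H_r(M(S))$ is zero if $p<r$, and is spanned
by the image of $a$ if $p=r$. Thus $b$ or $a+b$ belongs to $\Lambda$, a
contradiction. The claim is proved. As $\Lambda$ is graded, three cases remain.

\smallskip\noindent
\emph{Case 1: $b=0$ in $H_r(X)$.} A chain in $X$ bounded by the meridian,
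together with a normal disc of $S$, is a cycle in $M$ having intersection
number $1$ with $S$. Hence $[S]\neq0$ in $H_p(M,B)$, and
Proposition~\ref{prop:essential} gives $M(S)\sim M$.

\smallskip\noindent
\emph{Case 2: $a=0$ in $H_p(X)$.} The same argument applies to the belt sphere
in $M(S)$, whose meridian is $a$. Note that the arguments in Cases 1 and 2 do
not use the hypothesis on $A(M)$.

\smallskip\noindent
\emph{Case 3: $p=r$ and $a=b$ in $H_p(X)$.} Here $n=2p+1$, the sphere $S$ is
null-homologous in $M$, and $\lk(a,S)=\lk(b,S)=1$. Let $Q$ be the double of
$M$, and let $S_0\subset Q$ be a copy of the framed sphere $S$, with longitude
$a_0$ and meridian $b_0$. Form $M_1=M\mathbin{\#}Q$ away from the two spheres.
By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:sums}
M_1(S_0)=M\mathbin{\#}Q(S_0)\sim M,\qquad
M_1(S)=M(S)\mathbin{\#}Q\sim M(S).
\tag{$**$}
\end{equation}
In $M_1$ both spheres are null-homologous, $\lk(a,S)=\lk(a_0,S_0)=1$, and
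$\lk(S,S_0)=0$. Since $n=2p+1$, we can push a small disc of $S_0$ along an arc
and across $S$. This is an isotopy of the framed sphere $S_0$ in $M_1$ that
crosses $S$ exactly once. It does not affect \eqref{eq:sums} or
$\lk(a_0,S_0)$. After it, for thin tubes, we have
\[
\lk(a,S)=\lk(a,S_0)=\lk(a_0,S)=\lk(a_0,S_0)=1.
\]
Let $X_1$ be the exterior of $S\sqcup S_0$ in $M_1$. The kernel of
$H_p(X_1)\to H_p(M_1)$ is spanned by $b$ and $b_0$, and the coefficients of an
element of this kernel are its linking numbers with $S$ and $S_0$.
Consequently,
\[
a=b+b_0=a_0\quad\text{in } H_p(X_1).
\]
The exterior of $S$ in $M_1(S_0)$ contains $X_1$, and $a_0$ bounds in it. So
$a$ bounds in it as well. By Case 2, $M_1(S_0)$ is birationally equivalent to
the manifold $M_2$ obtained from $M_1$ by performing both surgeries.
Interchanging $S$ and $S_0$, we get $M_1(S)\sim M_2$. Together with
\eqref{eq:sums}, this yields $M(S)\sim M$.
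\end{proof}

\section{Applications}\label{sec:4}

It remains to find cobordisms to which Theorem~\ref{th:surgery} applies. Let
$A$ be an admissible subalgebra of $H^*(B)$. Choose a homogeneous basis
$x_1,\dots,x_k$ of its part of positive degree, and let
\[
\kappa\colon B\longrightarrow \mathcal K=\prod_{i=1}^kK(\Z/2,\deg x_i)
\]
be a map that classifies these classes. The space $\mathcal K$ is connected.
Its cohomology is generated by the fundamental classes under products and
Steenrod squares \cite{Serre}, so $\kappa^*H^*(\mathcal K)=A$.

\begin{lemma}\label{lem:kappa}
The map $\kappa$ extends over a filling $M$ of $B$ if and only if $A(M)=A$.
\end{lemma}

\begin{proof}
By the homotopy extension property, $\kappa$ extends over $M$ exactly when each
$x_i$ does, that is, when $A\subseteq A(M)$. The two spaces have the same
dimension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
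Conditions (a) and (b) are equivalent by Lemma~\ref{lem:common}, and they imply
(c) by Lemma~\ref{lem:inv}.

(c)$\Rightarrow$(a). Put $A=A(M)=A(N)$. By Lemma~\ref{lem:kappa}, the map
$\kappa$ extends over $M$ and over $N$, hence over the closed connected
manifold $P=M\cup_BN$. The maps on $M$ and $P$ define an extension of $\kappa$
over $M_0=M\mathbin{\#}P$, and $M_0\sim M$ by Lemma~\ref{lem:sum}. The closed
manifold $M_0\cup_BN=P\mathbin{\#}P$ is bordant over $\mathcal K$ to two copies
of $P$, so it bounds over $\mathcal K$. Thus there exist a compact connected
$(n+1)$-manifold $T$ with
\[
\partial T=M_0\cup(B\times[0,1])\cup N
\]
and a map $T\to\mathcal K$ that equals $\kappa$ on each $B\times\{t\}$.

Regard $T$ as a cobordism from $M_0$ to $N$ relative to $B$. Since $T$ is
connected and both ends are nonempty, it has a handle decomposition in which
the handles are attached in order of increasing index and none has index $0$ or
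$n+1$, see \cite[\S\S4 and 8]{Milnor}. We obtain manifolds
$M_0,M_1,\dots,M_l=N$ with boundary $B$, each arising from the preceding one by
a surgery. All of them are connected. Indeed, attaching a handle of index
between $1$ and $n-1$ preserves connectedness of the level, and the remaining
levels are obtained from $N$ by attaching the duals of the $n$-handles, which
have index $1$.

Every $M_i$ lies in $T$, so $\kappa$ extends over it, and $A(M_i)=A$ by
Lemma~\ref{lem:kappa}. Theorem~\ref{th:surgery} now gives
$M_0\sim M_1\sim\dots\sim M_l$, and hence $M\sim N$.
\end{proof}

The other two theorems depend on the following lemma. The argument with Wu
classes in its proof is a classical one in cobordism theory, compare
\cite{Stong}.

\begin{lemma}\label{lem:bound}
Let $A$ be an admissible subalgebra of $H^*(B)$, let $Y$ be a connected CW
complex, and let $f\colon B\to Y$ be a continuous map with
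$f^*H^*(Y)\subseteq A$. Then $f$ extends over a filling $N$ of $B$ with
$A(N)=A$.
\end{lemma}

\begin{proof}
Since $1\in A=A^\perp$, every element of $A$ evaluates to zero on $[B]$. If
$v_i$ is the $i$th Wu class of $B$, then
\[
\langle v_ix,[B]\rangle=\langle\Sq^ix,[B]\rangle=0\quad\text{for all } x\in A.
\]
Hence $v_i\in A^\perp=A$. By Wu's formula $w=\Sq v$, the Stiefel--Whitney
classes of $B$ belong to $A$ as well.

Let $F=(\kappa,f)\colon B\to\mathcal K\times Y$, and let $\omega$ be any
monomial in the Stiefel--Whitney classes of $B$, including $\omega=1$. For all
$x\in H^*(\mathcal K)$ and $y\in H^*(Y)$, the class
$\omega\cdot\kappa^*x\cdot f^*y$ lies in $A$ and so vanishes on $[B]$. By the
K\"unneth formula,
\[
F_*(\omega\cap[B])=0\quad\text{in } H_*(\mathcal K\times Y).
\]
These finitely many classes already vanish in a finite subcomplex that contains
$F(B)$. A map from a closed manifold to a finite complex is null-bordant if all
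its Stiefel--Whitney numbers are zero \cite[Theorem~17.2]{CF}. Therefore $F$
extends over a compact manifold $N$ with boundary $B$. As $\mathcal K\times Y$
is connected, we can make $N$ connected by interior connected sums of its
components. Finally, $A(N)=A$ by Lemma~\ref{lem:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:values}]
The map is well defined by Lemma~\ref{lem:inv} and injective by
Theorem~\ref{th:main}. It is surjective by Lemma~\ref{lem:bound}, applied with
$Y$ a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
(a)$\Rightarrow$(b). If $f$ extends over a multiblowup $\tilde M$ of $M$, then
$f^*H^*(Y)\subseteq A(\tilde M)=A(M)$.

(b)$\Rightarrow$(a). By Lemma~\ref{lem:bound}, $f$ extends over a filling $N$
with $A(N)=A(M)$. By Theorem~\ref{th:main}, there are multiblowups
$\tilde M\to M$ and $\tilde N\to N$ that are diffeomorphic relative to $B$. The
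composite $\tilde M\to\tilde N\to N\to Y$ extends $f$.
\end{proof}

\end{document}
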